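\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ld}{\lambda^{\downarrow}}

\title{Sobolev, Besov and Bounded Variation Diagonalizations in Symmetric Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a semisimple orthogonal symmetric Lie algebra, every $C^1$ path has a $C^1$ diagonalization. We determine how much finer smoothness survives. After a change of parameter, the derivative of the diagonalization has the same modulus of continuity as the derivative of the path. In any number of variables, and under the usual lower bound on $s$, the spaces $B^s_{p,q}$ and $F^s_{p,q}$ are preserved if and only if $s<1+1/p$. This includes $p<1$, and hence arbitrarily high smoothness. Both results rest on a factorization of the diagonalization map, which also shows that a lower semicontinuous seminorm is preserved exactly when it is preserved by $f\mapsto|f|$.
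\end{abstract}

\section{Introduction}

\subsection{Motivation}

By a theorem of Rellich~\cite{Rellich}, the eigenvalues of a $C^1$ path of Hermitian matrices can be chosen $C^1$. Malvetti, Dirr, vom Ende and Schulte-Herbr\"uggen~\cite[Thm.~2.11]{MDES} extended this to all semisimple, orthogonal, symmetric Lie algebras, and thereby to singular value decompositions, Takagi factorizations and many other normal forms. Their theorem is qualitative. It gives no information on how continuous the derivative is, and it yields nothing more when the path is smoother. We address both points.

For matrices, several further results are known. A $C^2$ path of normal matrices has twice differentiable eigenvalues~\cite{Rainer}; see~\cite{KLMR} for twice differentiable lifts from orbit spaces. A $C^{1,1}$ path of Hermitian matrices has eigenvalues which are locally in $W^{2,1}$, see~\cite{PRsurvey}. Parusi\'nski and Rainer~\cite{PR26} recently proved that the ordered eigenvalues depend continuously on the matrix function in $W^{1,p}$ for $1\le p<\infty$. On the negative side, there are $C^\infty$ paths of symmetric $2\times2$ matrices whose eigenvalues cannot be chosen $C^{1,\alpha}$ for any $\alpha>0$, see~\cite{KM}.

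The picture is more complete for the scalar operation $f\mapsto|f|$. Bourdaud and Meyer~\cite{BM} and Oswald~\cite{Oswald} showed that it is bounded on the Besov spaces $B^s_{p,q}$ with $p,q\ge1$ and $0<s<1+1/p$. For Triebel--Lizorkin spaces and for $p<1$ see~\cite[Sec.~25]{Triebel01}. It also preserves primitives of functions of bounded $p$-variation~\cite{BLS}. We will see that diagonalization behaves in the same way.

To fix the setting, let $\mf g=\mf k\oplus\mf p$ be a semisimple, orthogonal, symmetric Lie algebra with $\mf p\ne0$. The compact group $K$ generated by $e^{\operatorname{ad}\mf k}$ acts isometrically on $\mf p$. Let $\mf a\subseteq\mf p$ be a maximal Abelian subspace, $W$ its Weyl group, and $\mf w\subseteq\mf a$ a closed Weyl chamber. A \emph{diagonalization} of a function $\rho$ with values in $\mf p$ is a function $\lambda$ with values in $\mf a$ such that $\lambda(x)$ lies in the $K$-orbit of $\rho(x)$ for every $x$. Exactly one diagonalization takes values in $\mf w$, and we denote it by $\ld$.

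\begin{example}[Hermitian EVD]\label{ex:herm}
For $\mf g=\mf{sl}(d,\C)$ and $\mf k=\mf{su}(d)$, the space $\mf p$ consists of the traceless Hermitian matrices. A diagonalization is any enumeration of the eigenvalues, and $\ld$ enumerates them in non-increasing order.
\end{example}

\begin{example}[Avoided crossing]\label{ex:cross}
The eigenvalues of $\left(\begin{smallmatrix}t&\varepsilon\\ \varepsilon&-t\end{smallmatrix}\right)$ are $\pm\sqrt{t^2+\varepsilon^2}$. As $\varepsilon\to0$, their derivatives have no common modulus of continuity, but their variations stay bounded. For $1\le p<\infty$, the limit $|t|$ is locally in $W^{s,p}$ only if $s<1+1/p$.
\end{example}

Our results say that Example~\ref{ex:cross} already shows the worst possible behaviour, whatever the rank and however the crossings accumulate.

\subsection{Outline}

In Section~\ref{sec:conical} we write the map $\mf p\to\mf w$ as a finite sum of compositions of homogeneous maps which are singular only at the origin, see Theorem~\ref{thm:factor}.

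In Section~\ref{sec:seminorms} we deduce that $\rho\mapsto\ld$ is bounded for a lower semicontinuous seminorm if and only if $f\mapsto|f|$ is, see Theorem~\ref{thm:transfer}.

In Section~\ref{sec:paths} we make the $C^1$ theorem of~\cite{MDES} quantitative. For every convex $\Phi$, the $\Phi$-variation of $\lambda'$ is controlled by that of $\rho'$ and by $\sup|\rho'|$, see Theorem~\ref{thm:variation}. Hence $\lambda'$ inherits any concave modulus of continuity of $\rho'$ after a change of parameter, see Corollary~\ref{cor:modulus}.

In Section~\ref{sec:besov} we treat $B^s_{p,q}(\R^n)$ and $F^s_{p,q}(\R^n)$ for $s<1+1/p$, see Theorem~\ref{thm:besov}. The estimates needed there are proved in Appendix~\ref{app:osc}.

In Section~\ref{sec:class} we show that for $s\ge1+1/p$ no choice of diagonalization preserves these spaces, see Theorem~\ref{thm:class}. Corollary~\ref{cor:sobolev} lists all Sobolev spaces of paths which are preserved.

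To our knowledge these theorems are new already in the setting of Example~\ref{ex:herm}. Known special cases are pointed out in the remarks.

\section{Main Results}

We write $r=\dim\mf a$ for the rank. The following facts are proved in~\cite[App.~A]{MDES}, except for (S2), which is contained in the proof of~\cite[Lem.~2.4]{MDES}.
\begin{enumerate}
\item[(S1)] The orbit of $y\in\mf p$ meets $\mf a$ in a $W$-orbit, and it meets $\mf w$ in a single point $\Lambda(y)$. The map $\Lambda$ is $1$-Lipschitz.
\item[(S2)] For $x\in\mf a$ let $\mf p_x=\{y\in\mf p:[x,y]=0\}$. There is a smooth map $\kappa$ from a neighborhood of $x$ in $\mf p$ to $\mf p_x$ with $\kappa(x)=x$ and $\kappa(y)\in Ky$.
\item[(S3)] The commutant of $x\in\mf a$ in $\mf g$ is the direct sum of its center $\mf z$ and a semisimple, orthogonal, symmetric subalgebra $\mf h=\mf l\oplus\mf q$, and $\mf p_x=(\mf z\cap\mf p)\oplus\mf q$. The complexification of the commutant is the sum of the root spaces of the roots (including $0$) which vanish at $x$.
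\item[(S4)] There are orthonormal vectors $z\in\mf a$ and $y\in\mf p$ such that the unit circle in their span lies in $Kz$.
\end{enumerate}
Thus $\ld=\Lambda\circ\rho$, and $\Lambda(ty)=t\Lambda(y)$ for $t\ge0$. The cone $\mf w$ contains no line, since an element of $\mf a$ on which all roots vanish is central in $\mf g$.

\subsection{Conical Maps}\label{sec:conical}

Call a map $H:E\to E'$ between Euclidean spaces \emph{conical} if it is $C^\infty$ on $E\setminus\{0\}$ and $H(ty)=tH(y)$ for all $t\ge0$. Conical maps are Lipschitz. A conical map followed by a linear map is conical. A composition of two conical maps need not be conical, because the first one may vanish away from the origin.

Induction over slices is a standard tool in this subject, see~\cite{KLMR,PR26}. The additional observation here is that, by homogeneity, a partition of unity can be moved inside the argument of the diagonalization map. This turns the local reduction into a global formula.

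\begin{theorem}[Factorization]\label{thm:factor}
The map $\Lambda:\mf p\to\mf a$ is a finite sum of maps, each of which is a composition of at most $r$ conical maps.
\end{theorem}

\begin{proof}
We use induction on $r$, starting from the empty sum in rank $0$. Let $x\in\mf w$ be a unit vector and use the notation of (S3). Since $\mf a$ is maximal, it contains $\mf c:=\mf z\cap\mf p$. Hence $\mf a=\mf c\oplus\mf b$, where $\mf b=\mf a\cap\mf q$ is maximal Abelian in $\mf q$. As $x\in\mf c$, the rank of $\mf h$ is less than $r$.

By (S3), adding $\mf c$ to the root hyperplanes of $\mf h$ gives exactly the root hyperplanes of $\mf g$ through $x$. So $\mf h$ has a closed Weyl chamber $\mf w'$ such that $\mf c\oplus\mf w'$ coincides with $\mf w$ near $x$. Let $\Lambda_{\mf h}:\mf q\to\mf w'$ be the corresponding map from (S1), and put
\[
\Lambda_x(c+y)=c+\Lambda_{\mf h}(y),\qquad c\in\mf c,\ y\in\mf q .
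\]
This map is continuous and positively homogeneous, and it fixes $x$. It keeps each point in its $K$-orbit, because $e^{\operatorname{ad}\mf l}$ fixes $\mf c$ pointwise. Near $x$ it takes values in $\mf w$, so there it agrees with $\Lambda|_{\mf p_x}$. By (S2) we obtain $\Lambda=\Lambda_x\circ\kappa$ on a neighborhood of $x$ in $\mf p$. Likewise $\Lambda=\Lambda_x\circ\kappa\circ U^{-1}$ near $Ux$ for $U\in K$.

Hence the unit sphere of $\mf p$ is covered by finitely many relatively open sets $O_i$ on which $\Lambda=\Lambda_{x_i}\circ\kappa_i$, with smooth maps $\kappa_i:O_i\to\mf p_{x_i}$. Take a smooth partition of unity $\chi_i\ge0$ subordinate to this cover and define the conical maps
\[
H_i(y)=|y|\,\chi_i(y/|y|)\,\kappa_i(y/|y|),
\]
extended by zero. By homogeneity $\Lambda_{x_i}(H_i(y))=\chi_i(y/|y|)\Lambda(y)$ for all $y\ne0$. Therefore
\[
\Lambda=\sum_i\Lambda_{x_i}\circ H_i=\sum_i\big(Z_i+\Lambda_{\mf h_i}\circ Y_i\big),
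\]
where the conical maps $Z_i$ and $Y_i$ are the components of $H_i$ in $\mf c_i$ and $\mf q_i$. Now apply the induction hypothesis to each $\Lambda_{\mf h_i}$.
\end{proof}

\begin{remark}
In Example~\ref{ex:herm}, the map $\kappa$ block diagonalizes the matrices near $x$ according to the eigenvalue clusters, and $\Lambda_x$ orders the eigenvalues within each block.
\end{remark}

\subsection{Seminorms}\label{sec:seminorms}

Conical maps can in turn be built from absolute values. We use the classical inversion of the cosine transform~\cite[Sec.~3.5]{Schneider}: every even $C^\infty$ function on the unit sphere $S$ of $\R^N$, $N\ge2$, has the form $y\mapsto\int_S|\ip y\theta|\varphi(\theta)\,d\theta$ with $\varphi$ continuous.

\begin{lemma}\label{lem:cosine}
Let $H:E\to\R$ be conical, with $E\ne0$. There is a continuous function $\varphi$ on the unit sphere $S$ of $E\oplus\R$ such that
\[
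H(y)=\int_S\big|\ip y\theta+\theta_0|y|\big|\,\varphi(\theta,\theta_0)\,d(\theta,\theta_0),\qquad y\in E.
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty((0,\infty))$ with $\chi(1)=1$, and put
\[
G(y,t)=H(y)\chi(t/|y|)+H(-y)\chi(-t/|y|),\qquad G(0,t)=0 .
\]
Then $G$ is conical and even, and $G(y,|y|)=H(y)$. Apply the inversion to $G|_S$ and use homogeneity.
\end{proof}

Let $\Omega$ be any set and let $\cN:\R^\Omega\to[0,\infty]$ be a seminorm, with the value $\infty$ allowed. We call $\cN$ \emph{lower semicontinuous} if $\cN(f)\le\liminf\cN(f_k)$ whenever $f_k\to f$ pointwise. For vector valued $f$ we put $\cN(f)=\sup_{|\xi|=1}\cN(\ip f\xi)$.

\begin{theorem}[Transference]\label{thm:transfer}
For a lower semicontinuous seminorm $\cN$ the following are equivalent:
\begin{enumerate}[(i)]
\item there is $L\ge1$ with $\cN(|f|)\le L\,\cN(f)$ for all $f:\Omega\to\R$;
\item there is $L'\ge1$ with $\cN(\ld)\le L'\cN(\rho)$ for all $\rho:\Omega\to\mf p$.
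\end{enumerate}
If (i) holds, one can take $L'=CL^{2r}$, where $C$ depends only on the symmetric Lie algebra.
\end{theorem}

\begin{proof}
Assume (i). Let $g$ be vector valued and let $\varphi$ be continuous on the unit sphere. The Riemann sums of $\int|\ip g\theta|\varphi(\theta)\,d\theta$ converge pointwise on $\Omega$, so the seminorm of this integral is at most $L\|\varphi\|_1\cN(g)$.

Now let $f:\Omega\to E$. Taking $g=f$ and $\varphi$ constant gives $\cN(|f|)\le C_EL\,\cN(f)$. Taking $g=(f,|f|)$ and applying Lemma~\ref{lem:cosine} to each coordinate of a conical map $H$ gives $\cN(H\circ f)\le C_HL^2\cN(f)$. So (ii) follows from Theorem~\ref{thm:factor}.

Conversely, let $x\in\mf w$ be nonzero and let $x'=\Lambda(-x)$. For real $f$ we have
\[
2\Lambda(fx)=|f|(x+x')+f(x-x').
\]
Since $\mf w$ contains no line, $x+x'\ne0$. Hence (ii) implies (i).
\end{proof}

\subsection{Differentiable Paths}\label{sec:paths}

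Let $I$ be a compact interval and let $\Phi$ be a convex homeomorphism of $[0,\infty)$, with $\Phi(\infty)=\infty$. For $f:I\to E$ and an open interval $J\subseteq I$, let $\osc(f';J)$ be the diameter of the set of difference quotients of $f$ on $J$. For Lipschitz $f$ this is the essential oscillation of $f'$ on $J$. Define
\[
V_\Phi(f')=\sup\sum_i\Phi(\osc(f';J_i)),\qquad M_\Phi(f)=\Phi(\Lip f)+V_\Phi(f'),
\]
where the supremum runs over finite families of disjoint open intervals. For $f\in C^1$, the number $V_\Phi(f')$ is the usual $\Phi$-variation of $f'$. The functional $M_\Phi$ is even and convex, and it is lower semicontinuous under pointwise convergence.

The next lemma adapts the argument with consecutive zeros which is known for $p$-variation, cf.~\cite{BLS}.

\begin{lemma}\label{lem:abs}
For $f:I\to\R$ it holds that $M_\Phi(|f|/6)\le M_\Phi(f)$.
\end{lemma}

\begin{proof}
Fix a family of disjoint open intervals. We may assume that $f$ is Lipschitz. On the intervals without a zero of $f$ we have $|f|=\pm f$, so they contribute at most $V_\Phi(f')$ to the sum for $|f|/2$.

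Let $J_1<\dots<J_N$ be the other intervals. Then $\osc(|f|'/2;J_i)\le\Lip(f|_{J_i})$. For $i<N$, the convex hull $\hat J_i$ of $J_i\cup J_{i+1}$ contains two zeros, so $0$ is a difference quotient of $f$ on $\hat J_i$. Hence $\Lip(f|_{J_i})\le\osc(f';\hat J_i)$. The $\hat J_i$ with $i$ of fixed parity are disjoint. So the $J_i$ contribute at most $2V_\Phi(f')+\Phi(\Lip f)$.

Altogether $M_\Phi(|f|/2)\le3M_\Phi(f)$, and convexity gives the claim.
\end{proof}

\begin{theorem}[Bounded Variation Diagonalization]\label{thm:variation}
There is a constant $C$, depending only on the symmetric Lie algebra, such that for every $\Phi$ and every Lipschitz path $\rho:I\to\mf p$ the inequality
\[
M_\Phi(\lambda/C)\le M_\Phi(\rho)
\]
holds for $\lambda=\ld$ and for every $C^1$ diagonalization $\lambda$ of $\rho$.
\end{theorem}

\begin{proof}
We may assume that $\mu:=M_\Phi(\rho)$ is positive and finite. Then
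\[
\cN(f)=\inf\{c>0:M_\Phi(f/c)\le\mu\}
\]
is a lower semicontinuous seminorm with $\cN(\rho)\le1$. By Lemma~\ref{lem:abs}, Theorem~\ref{thm:transfer} applies with $L=6$. So there is $C_0$, depending only on the symmetric Lie algebra, such that $M_\Phi(\ld_k/C_0)\le\mu$ for each orthonormal coordinate $\ld_k$ of $\ld$. By convexity $M_\Phi(\ld/(rC_0))\le\mu$.

Now let $\lambda$ be a $C^1$ diagonalization. The closed sets $Z_w=\{\lambda=w\ld\}$, $w\in W$, cover $I$, and $\lambda'=w(\ld)'$ almost everywhere on $Z_w$. In particular $\Lip\lambda=\Lip\ld$. Let $J$ be an open interval and $d=\osc((\ld)';J)$. For almost all $t\in J$, and by continuity for all $t\in J$, the vector $\lambda'(t)$ lies in a fixed union of $|W|$ closed balls of radius $d$. Since $\lambda'(J)$ is connected, $\osc(\lambda';J)\le2|W|d$. Thus $C=2|W|rC_0$ works.
\end{proof}

Recall that $C^1$ diagonalizations exist for every $C^1$ path~\cite[Thm.~2.11]{MDES}. Every $C^1$ path on $[0,1]$ satisfies the hypothesis of the next result for some $\omega$.

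\begin{corollary}[Modulus of Continuity]\label{cor:modulus}
Let $\omega$ be a concave homeomorphism of $[0,\infty)$. Let $\rho:[0,1]\to\mf p$ be $C^1$, with $|\rho'|\le\omega(1)$ and $|\rho'(t)-\rho'(u)|\le\omega(|t-u|)$. Then for every $C^1$ diagonalization $\lambda$ there is an increasing, $3$-Lipschitz homeomorphism $\tau$ of $[0,1]$ such that
\[
|\lambda'(\tau(t))-\lambda'(\tau(u))|\le3C\,\omega(|t-u|),
\]
where $C$ is the constant of Theorem~\ref{thm:variation}.
\end{corollary}

\begin{proof}
For $\Phi=\omega^{-1}$ we have $M_\Phi(\rho)\le2$. Let $v(t)$ be the $\Phi$-variation of $g=\lambda'/C$ on $[0,t]$. Then $v(1)\le2$, and $\Phi(|g(t)-g(u)|)\le v(t)-v(u)$ for $u<t$.

We check that $v$ is continuous. Left continuity follows by shrinking the intervals of a family slightly, since $g$ is continuous. The variation on $[t,t+\varepsilon]$ tends to $0$ with $\varepsilon$, for otherwise the same shrinking would produce infinitely many disjoint intervals whose variations are bounded below. Moreover, an interval in $[0,t+\varepsilon]$ which contains $t$ can be cut off at $t$ with an error that tends to $0$ uniformly. This gives right continuity.

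Let $\tau$ be the inverse of $t\mapsto(t+v(t))/(1+v(1))$. Then $\tau$ and $v\circ\tau$ are $3$-Lipschitz, so $|g(\tau(t))-g(\tau(u))|\le\omega(3|t-u|)\le3\omega(|t-u|)$.
\end{proof}

\begin{remark}
For instance, if $\rho\in C^{1,\alpha}$ with $0<\alpha\le1$, then $\lambda'$ has finite $1/\alpha$-variation and is $\alpha$-H\"older after a change of parameter. By~\cite{KM} the change of parameter cannot be omitted. Theorem~\ref{thm:variation} is sharp up to the value of $C$: if $\rho$ takes values in the interior of $\mf w$, then $M_\Phi(\lambda)=M_\Phi(\rho)$ for every continuous diagonalization.
\end{remark}

\begin{corollary}\label{cor:ac}
If $\rho\in W^{2,1}(I;\mf p)$, then every $C^1$ diagonalization $\lambda$ lies in $W^{2,1}(I;\mf a)$, and $\|\lambda''\|_1\le C(\|\rho'\|_\infty+\|\rho''\|_1)$.
\end{corollary}

\begin{proof}
Take $\Phi(t)=t$. By Theorem~\ref{thm:variation}, $\lambda'$ is continuous and of bounded variation, with the stated bound. It remains to show that the measure $\lambda''$ has no Cantor part.

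If $g'$ has bounded variation, then the Cantor part of $g''$ vanishes on $\{g=0\}$. Indeed, $g'$ is continuous and zero at all but countably many points of this set, and the Cantor part of a derivative vanishes on level sets~\cite[Prop.~3.92]{AFP}.

Now suppose that $f'$ has bounded variation and $f''$ has no Cantor part. Then $g=H\circ f$ has the same two properties for every conical $H$. The first follows from the proof of Theorem~\ref{thm:transfer}. The second holds on $\{f=0\}$ by the preceding paragraph, and on $\{f\ne0\}$ because there $g'=DH(f)f'$ with $DH(f)$ locally Lipschitz. By Theorem~\ref{thm:factor}, $(\ld)''$ has no Cantor part. Finally apply the preceding paragraph to $g=\lambda-w\ld$ for each $w\in W$.
\end{proof}

\begin{remark}
For $C^{1,1}$ paths of Hermitian matrices, Corollary~\ref{cor:ac} recovers the $W^{2,1}$ regularity in~\cite{PRsurvey}.
\end{remark}

\subsection{Besov and Triebel--Lizorkin Functions}\label{sec:besov}

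Let $n\ge1$ and $0<p,q\le\infty$. We call $X$ \emph{admissible} if
\begin{align*}
X&=B^s_{p,q}(\R^n)\quad\text{with } s>n(1/p-1)_+,\quad\text{or}\\
X&=F^s_{p,q}(\R^n)\quad\text{with } p<\infty\text{ and } s>n(1/\min(p,q)-1)_+ .
\end{align*}
This is the standard range in which these spaces are described by oscillations, and we do not consider other parameters. For $p,q\ge1$ it only asks that $s>0$. The Bessel potential spaces are $F^s_{p,2}$, and $W^{s,p}=B^s_{p,p}$ for non-integer $s$. Vector valued spaces are defined coordinatewise. In one statement we need the stronger condition
\begin{equation}\label{eq:super}
s>n/p\ \text{ for } B^s_{p,q},\qquad s>n/\min(p,q)\ \text{ for } F^s_{p,q}.
\end{equation}

If $p<1$ or $q<1$, then $X$ is only quasi-normed and Theorem~\ref{thm:transfer} does not apply. Instead we estimate conical maps directly in Appendix~\ref{app:osc}.

\begin{theorem}[Besov and Triebel--Lizorkin Diagonalization]\label{thm:besov}
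Let $X$ be admissible and $s<1+1/p$. Then there is $C$ such that:
\begin{enumerate}[(i)]
\item $\|\ld\|_X\le C\|\rho\|_X$ for all $\rho:\R^n\to\mf p$ in $X$;
\item if $q<\infty$, the map $\rho\mapsto\ld$ is continuous on $X$;
\item if~\eqref{eq:super} holds, then $\|\lambda\|_X\le C\|\rho\|_X$ for every continuous diagonalization $\lambda$ of $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (i) and (ii) follow from Theorem~\ref{thm:factor} and Proposition~\ref{prop:conical}.

For (iii), let $\xi\in\mf a$ be a unit vector and $h=\ip\lambda\xi$. Let $\mu_1\le\dots\le\mu_{|W|}$ be the pointwise increasing rearrangement of the continuous functions $\ip{w\ld}\xi$, $w\in W$. It is obtained by taking finitely many maxima and minima. Since $t\mapsto|t|$ is conical, (i) and Proposition~\ref{prop:conical} give $\|\mu_j\|_X\le C\|\rho\|_X$. At each point $h$ equals one of the $\mu_j$. Hence
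\[
h=\mu_1+\sum_{j<|W|}g_j,\qquad g_j=\min\{(h-\mu_j)_+,\ \mu_{j+1}-\mu_j\},
\]
where $g_j$ is continuous and at each point equals $0$ or $\mu_{j+1}-\mu_j$. Now apply Lemma~\ref{lem:nodal}.
\end{proof}

\begin{example}
Let $s>1$ be any non-integer and let $\rho:\R\to\mf p$ be a compactly supported path of H\"older class $C^s$. Then every continuous diagonalization, in particular every $C^1$ one, lies in $B^s_{p,\infty}$ for $1/s<p<1/(s-1)$. So the order of smoothness $s$ is retained in full, although $\lambda$ need not be $C^{1,\alpha}$.
\end{example}

\begin{remark}
For $s<1$ and for $W^{1,p}$, statement (i) follows from the Lipschitz continuity of $\Lambda$ alone. For Hermitian matrices and $X=F^1_{p,2}=W^{1,p}$ with $1<p<\infty$, statement (ii) is the version on $\R^n$ of~\cite[Thm.~1.1]{PR26}.
\end{remark}

\section{Classification of Function Spaces}\label{sec:class}

The kinks of $\ld$ at crossings can often be removed by choosing another diagonalization. We now show that this does not enlarge the range of Theorem~\ref{thm:besov}. In the two lemmas, $X$ is admissible with $s\ge1+1/p$, the integer $m$ exceeds $s$, and $B\subset\R^n$ is an open ball. We use the facts (X1)--(X3) and the notation from the beginning of Appendix~\ref{app:osc}.

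\begin{lemma}\label{lem:finite}
Let $v:B\to\mf a$ take finitely many values, and assume that $\chi v\in X$ for all $\chi\in C_c^\infty(B)$. Then $v$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Fix a smaller concentric ball $B'$ and $h\in\R^n$. For $x\in B'\cap(B'-h)$ consider the sequence $v(x+jh/N)$, $0\le j\le N$. The nonzero $m$-th differences of $v$ are bounded away from zero. By (X2), the set of $x$ for which the sequence has a nonzero $m$-th difference therefore has measure $O(N^{1-sp})=o(1)$. If $p=\infty$, it is a null set for large $N$.

For all other $x$ the sequence is a polynomial in $j$ of degree less than $m$. For large $N$ it takes some value $m$ times, and so it is constant. Thus $v(x+h)=v(x)$ for almost all $x\in B'\cap(B'-h)$. Since $h$ and $B'$ are arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lem:kink}
If $X\ne B^{1+1/p}_{p,\infty}$, there is a real $f\in C_c^\infty(B)$ with $|f|\notin X$. If $X=B^{1+1/p}_{p,\infty}$, the ratio $\||f|\|_X/\|f\|_X$ is unbounded on the nonzero real $f\in C_c^\infty(B)$.
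\end{lemma}

\begin{proof}
Let $B$ be centered at $0$, write $x=(x_1,x')$, and use (X1) with $\delta=1/2$. Choose $\psi\in C_c^\infty(B)$ with $\psi=x_1$ for $|x_1|,|x'|<2t$, where $t>0$ is small. Put
\[
f_N=\sum_{k=1}^N\psi_k,\qquad\psi_k(x)=2^{-k}\psi(2^kx_1,x').
\]
Then $f_N=Nx_1$ for small $|x_1|$ and $|x'|<2t$. Since $|x_1|$ is not a polynomial near $\{x_1=0\}$, scaling shows that for all large $j$
\[
(\osc_m|f_N|)_j\ge cN2^{j(s-1)}\quad\text{on }\{2^{-j-1}\le x_1<2^{-j},\ |x'|<t\}.
\]
These sets are disjoint, and the $L^p$ quasi-norm over the $j$-th one is at least $c'N2^{j(s-1-1/p)}$, with $c'$ independent of $j$ and $N$. So $|f_1|\notin X$ unless $X=B^{1+1/p}_{p,\infty}$, and in that case $\||f_N|\|_X\ge c''N$.

On the other hand,
\[
\|\Delta_h^m\psi_k\|_p\le C2^{-k(1+1/p)}\min(1,2^k|h|)^m .
\]
Summing the $\min(1,p)$-th powers gives $\|\Delta_h^mf_N\|_p\le C|h|^{1+1/p}$, and likewise $\|f_N\|_p\le C$. By (X2), the $f_N$ are bounded in $B^{1+1/p}_{p,\infty}$.
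\end{proof}

\begin{theorem}[Classification]\label{thm:class}
Let $X$ be admissible. Every $\rho:\R^n\to\mf p$ in $X$ has a diagonalization in $X$ if and only if $s<1+1/p$. If $s\ge1+1/p$ and $X\ne B^{1+1/p}_{p,\infty}$, there is even a $\rho\in C_c^\infty(\R^n;\mf p)$ with no diagonalization in $X$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:besov}. Let $s\ge1+1/p$. Choose disjoint open balls $B_k$ in a bounded set, smooth functions $\varphi_k\ge0$ which are positive exactly on $B_k$, and functions $\chi_k\in C_c^\infty(B_k)$ equal to $1$ on a smaller ball $B_k'$. Let $C_k$ be the norm of multiplication by $\chi_k$ on $X$.

By Lemma~\ref{lem:kink} there are $f_k\in C_c^\infty(B_k')$ with $\|f_k\|_X\le2^{-k}$ and $\||f_k|\|_X>kC_k$. If $X\ne B^{1+1/p}_{p,\infty}$, we may also require $\|f_k\|_{C^k}\le2^{-k}$. By (X3), for small $\varepsilon_k>0$ the function $r_k=(f_k^2+\varepsilon_k^2\varphi_k^2)^{1/2}$ satisfies $\|\chi_kr_k\|_X>kC_k$. With $z,y$ from (S4), put
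\[
\rho=\sum_k(f_kz+\varepsilon_k\varphi_ky).
\]
If the $\varepsilon_k$ are small enough, then $\rho\in X$, and $\rho\in C_c^\infty$ when $X\ne B^{1+1/p}_{p,\infty}$.

Suppose that $\lambda\in X$ is a diagonalization. By (S1) and (S4), on $B_k$ we have $\lambda=r_kv_k$, where $v_k$ takes values in $Wz$. As $r_k$ is smooth and positive on $B_k$, Lemma~\ref{lem:finite} shows that $v_k$ is almost everywhere a constant unit vector. Hence $\|\chi_k\lambda\|_X\ge ckC_k$, and so $\|\lambda\|_X\ge ck$, with $c>0$ independent of $k$. This is a contradiction.
\end{proof}

\begin{corollary}[Sobolev Paths]\label{cor:sobolev}
Let $s>0$ and $1\le p\le\infty$. Every path in $W^{s,p}(\R;\mf p)$ has a diagonalization in $W^{s,p}(\R;\mf a)$ if and only if
\[
s<1+1/p\qquad\text{or}\qquad(s,p)\in\{(1,\infty),(2,1)\}.
\]
\end{corollary}

\begin{proof}
For non-integer $s$ apply Theorem~\ref{thm:class} to $B^s_{p,p}$. For $s=1$ use that $\Lambda$ is Lipschitz. For $(s,p)=(2,1)$ take a $C^1$ diagonalization $\lambda$. It satisfies $|\lambda|=|\rho|$ and $|\lambda'|\le|\rho'|$, and Corollary~\ref{cor:ac} bounds $\|\lambda''\|_1$ uniformly on compact intervals. In all remaining cases $s>1+1/p$ and $W^{s,p}\subset B^s_{p,\infty}$, so the smooth counterexample of Theorem~\ref{thm:class} applies.
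\end{proof}

\appendix

\section{Oscillation Estimates}\label{app:osc}

\subsection{Basic Definitions}

Let $X$ be admissible and let $\delta<1$ be a power of $2$. For $j\ge0$ let $\cD_j$ be the set of half-open dyadic cubes of side $\delta^j$. The \emph{children} of $Q\in\cD_j$ are the cubes of $\cD_{j+1}$ contained in it. Let $Q^*$ be the concentric cube with three times the side, and for $f:\R^n\to E$ put
\[
\osc_mf(Q)=\min_{\deg P<m}\ \avg_{Q^*}|f-P| ,
\]
where $\avg$ denotes the mean value and $P$ runs over $E$-valued polynomials. For a family $c$ of numbers $c(Q)\ge0$ define the functions
\[
c_j=\delta^{-js}\sum_{Q\in\cD_j}c(Q)\mathbf 1_Q .
\]
We write $\|c\|_{(i)}$ for the quasi-norm of $(c_j)_{j\ge i}$ in $\ell^q(L^p)$ if $X=B^s_{p,q}$, and in $L^p(\ell^q)$ if $X=F^s_{p,q}$. For every integer $m>s$ the following hold.
\begin{enumerate}
\item[(X1)] $X$ consists of those $f\in L^{\max(1,p)}$ for which $\|f\|_p+\|\osc_mf\|_{(0)}$ is finite, and this expression is an equivalent quasi-norm. Under~\eqref{eq:super} it remains an equivalent quasi-norm if the mean in $\osc_m$ is replaced by the supremum. This is~\cite[Thm.~3.5.1]{Triebel92}, with balls replaced by comparable cubes.
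\item[(X2)] $X$ embeds in $B^s_{p,\infty}$, on which $\|f\|_p+\sup_h|h|^{-s}\|\Delta_h^mf\|_p$ is an equivalent quasi-norm. Here $\Delta_h^m$ is the $m$-th difference with step $h$. See~\cite[Secs.~2.3.2, 2.5.12]{Triebel83}.
\item[(X3)] Multiplication by a function in $C_c^\infty$ is bounded on $X$, see~\cite[Sec.~2.8.2]{Triebel83}. Moreover $\|f\|_X\le\liminf\|f_k\|_X$ if $f_k\to f$ in $\mathcal S'$, by Fatou's lemma applied to the Littlewood--Paley quasi-norm.
\end{enumerate}

From now on let $s<1+1/p$ and fix an integer $m>1+1/p$. For $f:\R^n\to E$ in $X$ put
\[
a(Q)=\avg_{Q^*}|f|,\qquad o=\osc_1f,\qquad e=\osc_mf,\qquad b=o^m/a^{m-1},
\]
with $b=0$ where $a=0$. Note that $e\le o\le a$ and $b\le a$. We write $a^f$, $e^f$, $b^f$ when the function has to be named.

All quasi-norms on the polynomials of degree less than $m$ are equivalent. Moreover, by compactness, there is $c>0$ such that each such polynomial satisfies
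\begin{equation}\label{eq:remez}
|P|\ge c\sup_{Q^*}|P|\quad\text{on at least three quarters of }Q.
\end{equation}
Applying the equivalence to a best approximation of $f$ gives $a(Q)\le Ce(Q)+C(\avg_{Q^*}|f|^p)^{1/p}$, with a supremum if $p=\infty$. Hence
\begin{equation}\label{eq:top}
\|a_j\|_p\le C_j\|f\|_X\quad\text{for each }j.
\end{equation}

Fix $0<\eta\le1/4$ so small that, for all $y\in E$ and all $P$ of degree less than $m$,
\begin{equation}\label{eq:eta}
\big||y|-1\big|\le\eta\ \text{ and }\ \avg_{Q^*}|P-y|\le2\eta\quad\Longrightarrow\quad\tfrac12\le|P|\le2\text{ on }Q^*.
\end{equation}
We call $Q$ \emph{flat} if $o(Q)<\eta\,a(Q)$, \emph{rough} if $e(Q)\ge\delta^{n+m}a(Q)$, and \emph{active} if it is neither. On an active cube, $f$ is close to a polynomial but not to a constant. These are the cubes on which a conical map can create a kink.

\subsection{Estimates on a Single Cube}

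The constants in this subsection do not depend on $\delta$. In the proofs we scale so that $Q$ has side $1$ and $a(Q)=1$, and $P$ denotes a polynomial realizing $e(Q)$. If $Q$ is flat, a constant $y$ realizing $o(Q)$ satisfies $||y|-1|\le o(Q)$ and $\avg_{Q^*}|P-y|\le2o(Q)$. So in this case
\begin{equation}\label{eq:flat}
\tfrac12\le|P|\le2\quad\text{and}\quad|\partial^\alpha P|\le Co(Q)\ \text{ for }|\alpha|\ge1\quad\text{on }Q^*.
\end{equation}

\begin{lemma}\label{lem:local}
If $H:E\to E'$ is conical, then $\osc_{m^2}(H\circ f)\le C_H(e+b)$.
\end{lemma}

\begin{proof}
If $Q$ is not flat, the left-hand side is at most $Ca(Q)\le C\eta^{-m}b(Q)$. Let $Q$ be flat. A derivative of order $m^2$ of $H\circ P$ is a sum of terms $D^kH(P)(\partial^{\alpha_1}P,\dots,\partial^{\alpha_k}P)$ with $1\le|\alpha_i|<m$ and $\sum|\alpha_i|=m^2$. Thus $k\ge m$, and by~\eqref{eq:flat} each term is at most $Co(Q)^m=Cb(Q)$. Taylor's formula gives $\osc_{m^2}(H\circ P)(Q)\le Cb(Q)$. Since $H$ is Lipschitz, replacing $P$ by $f$ costs at most $Ce(Q)$.
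\end{proof}

\begin{lemma}\label{lem:step}
For all small $\delta$ the following hold.
\begin{enumerate}[(i)]
\item If $Q$ is rough, then $a(Q')\le\delta^{-2n-m}e(Q)$ for each child $Q'$.
\item If $Q$ is flat and not rough, then each child $Q'$ is flat and satisfies $b(Q')\le C\delta^mb(Q)+C\delta^{-n}e(Q)$.
\item If $Q$ is active, then the $\ell^p$ quasi-norm of the numbers $a(Q')$, taken over the active children $Q'$, is at most $C\delta^{1+(1-n)/p}a(Q)$.
\item If $Q$ is active, there is a set $G_Q\subseteq Q$ with $|G_Q|\ge|Q|/2$ on which $C^{-1}a(Q)\le|f|\le Ca(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a child $Q'$ we have $Q'^*\subseteq Q^*$, so $a(Q')\le\delta^{-n}a(Q)$. This gives (i). In the other cases $Q$ is not rough, and so
\begin{equation}\label{eq:error}
\avg_{Q'^*}|f-P|\le\delta^{-n}e(Q)\le\delta^m .
\end{equation}

(ii): By~\eqref{eq:flat} and~\eqref{eq:error} we have $a(Q')\ge1/4$ and
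\[
o(Q')\le C\delta\,o(Q)+\delta^{-n}e(Q)\le C\delta .
\]
So $Q'$ is flat for small $\delta$. Raising the first inequality to the power $m$ and using $\delta^{-n}e(Q)\le1$ gives the bound on $b(Q')$.

(iii): We have $\frac12\le\avg_{Q^*}|P|\le\frac32$, and so $|\nabla P|\le C$ on $Q^*$. Hence each active child satisfies $a(Q')\le o(Q')/\eta\le C\delta$. This settles $p=\infty$. Let $p<\infty$. The children with $a(Q')\le4\delta^m/\eta$ contribute at most $C\delta^{mp-n}\le C\delta^{p+1-n}$ to $\sum a(Q')^p$. It remains to show that there are at most $C\delta^{1-n}$ other active children.

For such a child,~\eqref{eq:error} gives $\osc_1P(Q')\ge\frac34\eta\,a(Q')$ and $\avg_{Q'^*}|P|\le2a(Q')$. Therefore $\sup_{Q'^*}|\nabla P|\ge c\delta^{-1}\sup_{Q'^*}|P|$. By~\eqref{eq:remez}, some coordinate $P_k$ of $P$ and some index $i$ satisfy
\[
|\partial_iP_k|>c'\delta^{-1}|P_k|
\]
on three quarters of $Q'$. Consider a line parallel to the $i$-th axis. If $P_k$ is constant on it, the inequality holds nowhere on the line. Otherwise the logarithmic derivative of $P_k$ along the line is $\sum_l(x_i-\zeta_l)^{-1}$, where the $\zeta_l$ are the fewer than $m$ complex zeros. So the inequality holds on a set of length at most $C\delta$. By Fubini's theorem, the children in question have total volume at most $C\delta$, as required.

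(iv): By~\eqref{eq:remez} we have $c\le|P|\le C$ on three quarters of $Q$. By Chebyshev's inequality, $|f-P|\le c/2$ outside a subset of $Q$ of measure at most $C\delta^{n+m}\le1/4$.
\end{proof}

\subsection{Summation over Scales}

The next estimate is related to Mironescu's theorem that $u\mapsto|u|^\theta$ maps $W^{1,p}$ to $W^{\theta,p/\theta}$ for $0<\theta<1<p<\infty$, see~\cite{Mironescu}. The device of replacing cubes by large subsets is taken from Frazier and Jawerth~\cite{FJ}.

\begin{lemma}\label{lem:key}
There are $\delta$ and $C$, independent of $f$, such that for all $i\ge0$
\[
\|b\|_{(i)}\le C\big(\|b_i\|_p+\|e\|_{(i)}\big).
\]
\end{lemma}

\begin{proof}
Fix $\delta$ so small that Lemma~\ref{lem:step} holds and that its constant satisfies $C\delta^{m-s}\le1/2$ and $C\delta^{1+1/p-s}\le1/2$. This is where $s<1+1/p$ is used. From now on constants may depend on $\delta$.

Let $u(Q)=a(Q)$ if $Q$ is active, and let $v(Q)=a(Q)$ if $Q$ is active and has a rough parent. Otherwise let these numbers be $0$. Distinguishing whether a parent is rough, active or neither, we obtain from Lemma~\ref{lem:step}~(i) and~(ii) the pointwise bound
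\[
b_{j+1}\le\tfrac12b_j+C(e_j+u_j).
\]
Convolution in $j$ with a decaying geometric sequence is bounded on $\ell^q(L^p)$ and on $L^p(\ell^q)$. So it suffices to prove
\begin{equation}\label{eq:goal}
\|u\|_{(i)}\le C\big(\|b_i\|_p+\|e\|_{(i)}\big).
\end{equation}

By Lemma~\ref{lem:step}~(ii), the parent of an active cube is rough or active. Hence part (iii) gives $\|u_{j+1}-v_{j+1}\|_p\le\frac12\|u_j\|_p$. Iterating with the triangle inequality for $\|\cdot\|_p^{\min(1,p)}$, we get for every $0<t\le\infty$
\begin{equation}\label{eq:iterate}
\|(u_j)_{j\ge i}\|_{\ell^t(L^p)}\le C_t\big(\|u_i\|_p+\|(v_j)_{j>i}\|_{\ell^t(L^p)}\big).
\end{equation}
Moreover $u_i\le\eta^{-m}b_i$, and $v_{j+1}\le Ce_j$ by part (i). For $X=B^s_{p,q}$, the choice $t=q$ proves~\eqref{eq:goal}.

Now let $X=F^s_{p,q}$. Let $\mathcal A$ be any set of active cubes, and write $\beta_Q=\delta^{-js}a(Q)$ for $Q\in\cD_j$. We claim that for $0<t\le\infty$, with constants independent of $\mathcal A$ and $f$,
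\[
\big\|(\beta_Q\mathbf 1_Q)_{Q\in\mathcal A}\big\|_{L^p(\ell^t)}
\asymp\big\|(\beta_Q\mathbf 1_{G_Q})_{Q\in\mathcal A}\big\|_{L^p(\ell^t)}
\asymp\Big\|\sup_{Q\in\mathcal A}\beta_Q\mathbf 1_{G_Q}\Big\|_p .
\]
Indeed, $\mathbf 1_Q\le C\mathcal M\mathbf 1_{G_Q}$ for the Hardy--Littlewood maximal operator $\mathcal M$. By the Fefferman--Stein inequality~\cite{FS}, $\mathcal M$ is bounded on $L^{p/\nu}(\ell^{t/\nu})$ for $0<\nu<\min(p,t)$. Applying it to the functions $\beta_Q^\nu\mathbf 1_{G_Q}$ gives the first equivalence. For the second, note that $\beta_Q\asymp\delta^{-js}|f(x)|$ whenever $x\in G_Q$ and $Q\in\cD_j$, by Lemma~\ref{lem:step}~(iv). So for fixed $x$ the nonzero terms are comparable to distinct members of a geometric sequence, and their $\ell^t$ quasi-norm is comparable to their supremum.

Thus the $L^p(\ell^t)$ quasi-norms of $(u_j)_{j\ge i}$ and of $(v_j)_{j>i}$ are independent of $t$ up to constants. Since $L^p(\ell^p)=\ell^p(L^p)$, the case $t=p$ of~\eqref{eq:iterate} yields $\|u\|_{(i)}\le C(\|u_i\|_p+\|v\|_{(i+1)})$. This again proves~\eqref{eq:goal}.
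\end{proof}

We keep this value of $\delta$. Together with~\eqref{eq:top} and (X1), the lemma shows that
\begin{equation}\label{eq:b}
\|b\|_{(0)}\le C\|f\|_X .
\end{equation}

\begin{proposition}\label{prop:conical}
Let $X$ be admissible with $s<1+1/p$, and let $H$ be conical. Then $\|H\circ f\|_X\le C\|f\|_X$. If $q<\infty$, the map $f\mapsto H\circ f$ is continuous on $X$.
\end{proposition}

\begin{proof}
Since $|H\circ f|\le C|f|$, the bound follows from Lemma~\ref{lem:local},~\eqref{eq:b}, and (X1) with the orders $m$ and $m^2$.

Let $q<\infty$ and $f_k\to f$ in $X$, and put $g_k=H\circ f_k-H\circ f$. As $|g_k|\le C|f_k-f|$, we have $\|g_k\|_p\to0$, and~\eqref{eq:top} gives $\|(\osc_{m^2}g_k)_j\|_p\to0$ for each $j$. Furthermore $e^{f_k}\le e^f+e^{f_k-f}$. Also $|b^{f_k}-b^f|\le Ca^{f_k-f}$, because $o^m/a^{m-1}$ is Lipschitz on $\{0\le o\le a\}$. Applying Lemmas~\ref{lem:local} and~\ref{lem:key} to $f_k$ and $f$ on the scales $j\ge i$, we obtain for every $i$
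\[
\limsup_{k\to\infty}\|g_k\|_X\le C\big(\|b^f_i\|_p+\|e^f\|_{(i)}\big).
\]
The right-hand side tends to $0$ as $i\to\infty$ by dominated convergence, since $q<\infty$ and both $\|b^f\|_{(0)}$ and $\|e^f\|_{(0)}$ are finite.
\end{proof}

\begin{lemma}\label{lem:nodal}
Assume~\eqref{eq:super} and $s<1+1/p$. Let $f,g:\R^n\to\R$ be continuous, with $f\in X$ and $g(x)\in\{0,f(x)\}$ for all $x$. Then $\|g\|_X\le C\|f\|_X$.
\end{lemma}

\begin{proof}
Let $e^\infty(Q)$ be the error of best uniform approximation of $f$ on $Q^*$ by polynomials of degree less than $m$. Since $|g|\le|f|$, it suffices by (X1) and~\eqref{eq:b} to show $\osc_mg\le C(e^\infty+b)$.

If $f$ has no zero in $Q^*$, then by connectedness $g=f$ or $g=0$ on all of $Q^*$, so $\osc_mg(Q)\le e^\infty(Q)$. Otherwise we use $\osc_mg(Q)\le a(Q)$. If $Q$ is not flat, then $a(Q)\le\eta^{-m}b(Q)$. If $Q$ is flat, then $e^\infty(Q)>\eta\,a(Q)$. For if not,~\eqref{eq:eta} would show that a best uniform approximation has modulus at least $a(Q)/2$ on $Q^*$, and $f$ could not vanish there.
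\end{proof}

\end{document}
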